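# Badly approximable numbers satisfying a strong form of the Littlewood conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ have bounded partial quotients and let $0<\tau<1$. We prove that the numbers $\beta$ with bounded partial quotients for which $q\cdot\|q\alpha\|\cdot\|q\beta\|\le q^{-\tau}$ holds infinitely often form a set of Hausdorff dimension exactly $1-\tau/2$. For every $\alpha$ outside a set of dimension less than one, the optimal rate $O(1/q)$ is attained on a set of dimension $1/2$. This rate is also attained by an independent $\beta$ whenever $\alpha$ is quadratic or has a recurrent continued fraction expansion.

## 1. Introduction

Write $\|\cdot\|$ for the distance to the nearest integer. The Littlewood conjecture predicts that
$$\inf_{q\ge1}\ q\cdot\|q\alpha\|\cdot\|q\beta\|=0$$
for all real numbers $\alpha$ and $\beta$. This is clear unless both numbers belong to the set
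$$\mathbf{Bad}=\{\alpha\in\mathbf R:\ \inf_{q\ge 1}q\|q\alpha\|>0\}$$
of irrationals with bounded partial quotients. It is also clear unless they are *independent*, meaning that $1,\alpha,\beta$ are linearly independent over $\mathbf Q$. Einsiedler, Katok & Lindenstrauss [6] proved that the exceptions form a set of Hausdorff dimension zero. See [4] for a survey.

We fix $\alpha$ in $\mathbf{Bad}$ and ask how small the product can be for $\beta$ in $\mathbf{Bad}$. For such pairs there is $c(\alpha,\beta)>0$ with
$$q\cdot\|q\alpha\|\cdot\|q\beta\|\ge c(\alpha,\beta)/q\qquad(q\ge1).\tag{1.1}$$
Two kinds of upper bound are known. The first is due to Pollington & Velani [14].

**Theorem PV.** *For $\alpha\in\mathbf{Bad}$, the numbers $\beta\in\mathbf{Bad}$ such that $q\|q\alpha\|\|q\beta\|\le1/\log q$ for infinitely many $q$ form a set of Hausdorff dimension one.*

Inhomogeneous and uniform versions, again with logarithmic rates, are given in [8] and [5]. The second kind, due to Adamczewski & Bugeaud [1], comes arbitrarily close to (1.1). Call a function $\varphi$ on the positive integers *admissible* if it is positive and non-increasing, with $\varphi(q)\to0$ and $q\varphi(q)\to\infty$. Let $B_\varphi(\alpha)$ be the set of all $\beta\in\mathbf{Bad}$, independent of $\alpha$, such that
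$$q\cdot\|q\alpha\|\cdot\|q\beta\|\le\frac1{q\,\varphi(q)}\tag{1.2}$$
for infinitely many $q$.

**Theorem AB.** *For $\alpha\in\mathbf{Bad}$ and $\varphi$ admissible, $B_\varphi(\alpha)$ is uncountable.*

The subset of $B_\varphi(\alpha)$ constructed in [1] has dimension zero. Two questions arise, the second of which is posed in [1].

*Question 1.* What is the Hausdorff dimension of $B_\varphi(\alpha)$?

*Question 2.* Let $B_0(\alpha)$ be the set of all $\beta\in\mathbf{Bad}$, independent of $\alpha$, with
$$\liminf_{q\to\infty}\ q^2\cdot\|q\alpha\|\cdot\|q\beta\|<\infty .$$
Is $B_0(\alpha)$ non-empty?

We answer Question 1 for every $\alpha$, unless $\varphi(q)=q^{-o(1)}$. For $\alpha$ outside a set of dimension less than one, we settle that remaining case and Question 2 as well. We also answer Question 2 for all quadratic and all recurrent $\alpha$. We do not settle it for every $\alpha$.

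## 2. Main results

Throughout, $\dim$ denotes Hausdorff dimension. For $\varphi$ admissible, set
$$\lambda(\varphi)=\limsup_{q\to\infty}\frac{\log(1/\varphi(q))}{\log q}\in[0,1].$$

**Theorem 1.** *Let $\alpha\in\mathbf{Bad}$ and let $\varphi$ be admissible with $\lambda(\varphi)>0$. Then*
$$\dim B_\varphi(\alpha)=\frac{1+\lambda(\varphi)}2.\tag{2.1}$$
*The set $\bigcap_{\alpha\in\mathcal A}B_\varphi(\alpha)$ has the same dimension for every non-empty countable $\mathcal A\subset\mathbf{Bad}$. If $\lambda(\varphi)=0$, then $\dim B_\varphi(\alpha)\le1/2$.*

The choice $\varphi(q)=q^{\tau-1}$ gives the dimension $1-\tau/2$ stated in the abstract. Theorem 1 also gives the sharp form of Theorem PV: the set $B_\varphi(\alpha)$ has full dimension if, and only if, $\lambda(\varphi)=1$. Thus $1/\log q$ may be replaced by $q^{-1/\log\log q}$, but by no fixed negative power of $q$. Unlike Theorem 3 of [1], the statement on $\mathcal A$ needs no common bound for the partial quotients.

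The proof is elementary. It uses the box principle to produce many continuants, with bounded entries, that are small multiples of a given integer. The closest earlier results concern the modular form of Zaremba's conjecture for prime moduli [11, 15].

Our second result removes $\varphi$ altogether.

**Theorem 2.** *There is a set $\mathcal E\subset\mathbf R$ with $\dim\mathcal E\le1-10^{-4}$ such that*
$$\dim B_0(\alpha)=1/2$$
*for every $\alpha\in\mathbf{Bad}\setminus\mathcal E$. For these $\alpha$, formula (2.1) holds for every admissible $\varphi$.*

Recall that $\dim\mathbf{Bad}=1$. We have not tried to optimize the constant $10^{-4}$.

The proof adapts the circle method of Bourgain & Kontorovich [3] (see also [7]), in which power savings were obtained by Bourgain [2] and by Magee, Oh & Winter [9]. We need to prescribe a long initial block of partial quotients, and we need a saving that does not depend on the alphabet. We therefore give a complete argument.

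Quadratic and recurrent numbers are treated by explicit constructions in Section 4. Section 5 describes what remains open.

## 3. Proofs of Theorems 1 and 2

For a word $W=w_1\ldots w_m$ on the positive integers, let $\overline W=w_m\ldots w_1$ and
$$G(W)=\begin{pmatrix}w_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}w_m&1\\1&0\end{pmatrix}=\begin{pmatrix}K(W)&K^-(W)\\P(W)&P^-(W)\end{pmatrix}.$$
Thus $K(W)$ is the continuant of $W$. We have $[0;W]=P(W)/K(W)$, $[0;\overline W]=K^-(W)/K(W)$, $K(\overline W)=K(W)$, and
$$K(U)K(V)\le K(UV)=K(U)K(V)+K^-(U)P(V)\le2K(U)K(V).$$
The numbers whose expansion begins with $W$ fill a closed interval $J(W)$, of length between $K(W)^{-2}/2$ and $K(W)^{-2}$. A rational number in $(0,1)$ has exactly one expansion of even length and one of odd length.

Let $0<\eta\le10^{-3}$, and let $H$ be an integer, large in terms of $\eta$. Let $\mathcal B$ be the set of words of even length with $H/2<K\le H$. It has at least $H^2/5$ elements. None of them is a prefix of another, because appending two letters at least doubles the continuant. Hence the set $\mathcal B^m$ of concatenations of $m$ such words satisfies
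$$\#\mathcal B^m=(\#\mathcal B)^m\ge H^{(2-\eta)m},\qquad H^{(1-\eta)m}\le K(B)\le H^{(1+\eta)m}\quad(B\in\mathcal B^m).\tag{3.1}$$
Random elements of $\mathcal B^m$ are always uniformly distributed. We write $\mathbf P$ and $\mathbf E$ for probability and expectation.

**Lemma 1.** *Let $B$ be a random element of $\mathcal B^m$, and let $I$ be an interval with $|I|\ge H^{-2m}$. Then $J(B)$ meets $I$ with probability at most $4H^{5\eta}|I|^{1-3\eta}$. The same holds for $J(\overline B)$.*

**Proof.** We may assume that $|I|<1$. Let $k\le m$ be minimal with $H^{-2k}\le|I|$, and let $B_0\in\mathcal B^k$ be the corresponding prefix of $B$. If $J(B)$ meets $I$, then $[0;B_0]$ is within $H^{2\eta k}|I|$ of $I$. The possible values of $[0;B_0]$ are $H^{-2(1+\eta)k}$-separated. By (3.1), the probability is at most $4H^{5\eta k}|I|$, and $H^{2k}<H^2/|I|$. The last assertion holds because $\mathcal B$ is stable under mirror image. ∎

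**Lemma 2.** *Let $0<\varepsilon<\sigma\le1$ and $C,M\ge1$. Let $(\mathcal Q_j)_{j\ge1}$ be sets of integers, and let $N_1\ge2$ and $N_{j+1}\ge N_j^{1/\varepsilon}$. Suppose that for each $j$ and each word $W$ with letters at most $M$ and $N_j\le K(W)\le2N_j$, there is a random word $V$ such that:*

*(i) $V$ begins with $W$, has letters at most $M$, and $K(V)\in\mathcal Q_j\cap[N_{j+1}^{1-\varepsilon},N_{j+1})$;*

*(ii) $\mathbf P([0;V]\in I)\le CN_j^{2\sigma}|I|^{\sigma-\varepsilon}$ for every interval $I$ with $N_{j+1}^{-2}\le|I|\le1$.*

*Then the numbers $\beta\in\mathbf{Bad}$ having, for every $j$, a convergent with denominator in $\mathcal Q_j\cap[N_j,\infty)$ form a set of dimension at least $\sigma-5\varepsilon$.*

**Proof.** Let $W_1$ be the shortest word $1\ldots1$ with continuant at least $N_1$. Given $W_j$, choose $V$ as in the hypothesis. Form $W_{j+1}$ by appending letters $1$ to $V$ until the continuant is at least $N_{j+1}$. In the limit we get a random number $\beta$ of the required kind.

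The word $W_j$ is the shortest prefix of $\beta$ with continuant at least $N_j$. So it determines $W_{j-1}$, and the possible intervals $J(W_j)$ have disjoint interiors and length $\asymp N_j^{-2}$.

Let $N_{j+1}^{-2}\le|I|\le1$. Since $|\beta-[0;V]|\le N_{j+1}^{-2+2\varepsilon}\le|I|^{1-\varepsilon}$, condition (ii) gives
$$\mathbf P(\beta\in I\mid W_j)\ll N_j^{2\sigma}|I|^{\sigma-2\varepsilon}.$$
In particular, each value of $W_{j+1}$ has probability $\ll N_{j+1}^{-2\sigma+6\varepsilon}$. If $j\ge2$ and $N_{j+1}^{-2}\le|I|<N_j^{-2}$, then $I$ meets $O(1)$ of the intervals $J(W_j)$. Hence
$$\mathbf P(\beta\in I)\ll N_j^{6\varepsilon}|I|^{\sigma-2\varepsilon}\le|I|^{\sigma-5\varepsilon}.$$
The mass distribution principle completes the proof. ∎

**Lemma 3.** *Let $U$ and $\tilde U$ be words beginning with $W$, with all their other letters at most $H$, and with continuants at most $X$. Suppose that*
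$$\Delta:=|K(U)K^-(\tilde U)-K^-(U)K(\tilde U)|>(H+1)^3K(W)X.$$
*Then there is a word $V$, beginning with $W$, ending with $\overline W$, and with all its other letters at most $2H+1$, such that*
$$K(V)=\Delta,\qquad |[0;V]-[0;U]|\le(H+1)^6X^2/\Delta^2 .$$

**Proof.** Deleting the longest common suffix of $U$ and $\tilde U$ does not change $\Delta$. Neither word becomes empty, since $\Delta>X$. We are left with words $U_1a$ and $U_2b$, where $a\neq b$ are letters. As $\Delta\le K(U_1a)K(U_2b)$, both continuants are at least $\Delta/X$. So both words extend $W$ by at least four letters.

Suppose that $a>b$ and write $U_2=U_3c$. With $K_i=K(U_i)$ and $K_i^-=K^-(U_i)$, we have
$$\Delta=(a-b-1)K_1K_2+K_1^-K_2+K_1(K_2-K_2^-)=K(U_1,\,a-b-1,\,1,\,c-1,\,\overline{U_3}).$$
Indeed, the word $(1,c-1,\overline{U_3})$ has $K=K_2$ and $P=K_2-K_2^-$. Remove any zeros by the rule $(u,0,v)\mapsto(u+v)$, which preserves $G$, and call the result $V$. If $a<b$, exchange the two words and take the mirror image of the result.

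In both cases $V$ and $U$ begin with the word obtained by deleting the last three letters of $U_1a$. Its continuant is at least $\Delta/((H+1)^3X)$. ∎

**Proof of Theorem 1.** Write $\lambda=\lambda(\varphi)$.

*Upper bound.* We may assume that $\lambda<1$. Let $\lambda<\lambda'<1$ and $c>0$. It suffices to consider the $\beta\in B_\varphi(\alpha)\cap[0,1]$ with $q\|q\beta\|\ge c$ for all $q$.

A large solution $q$ of (1.2) then satisfies $\|q\alpha\|\ll q^{\lambda'-1}$. So there are powers of two $Q$ and $A$ with
$$Q\le q<2Q,\qquad A/Q\le\|q\alpha\|<2A/Q,\qquad 1\ll A\ll Q^{\lambda'}.$$
For given $Q$ and $A$ there are $O(A)$ such $q$, because the points $q\alpha$ are $\gg1/Q$ apart modulo one. By (1.2), $\beta$ is within $O(Q^{\lambda'-2}/A)$ of a fraction $p/q$. For $(1+\lambda')/2<s<1$ we have
$$\sum_Q\sum_A AQ\,(Q^{\lambda'-2}/A)^s\ll\sum_QQ^{1+\lambda'-2s}<\infty .$$
Hence $\dim B_\varphi(\alpha)\le(1+\lambda)/2$, also when $\lambda=0$.

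*Lower bound.* Let $\eta<\lambda/10$ and set
$$\nu=\lambda-10\eta,\qquad\sigma=(1+\nu)/2,\qquad\varepsilon=50\eta,\qquad M=2H+1.$$
Let $(\alpha_j)_{j\geq 1}$ run through $\mathcal A$, taking each value infinitely often, and put
$$\mathcal Q_j=\{q:\ q\|q\alpha_j\|\le1/\varphi(q)\}.$$
A convergent denominator of $\beta$ lying in $\mathcal Q_j$ satisfies (1.2) for the pair $(\alpha_j,\beta)$. Only countably many $\beta$ depend on an element of $\mathcal A$. So it suffices to verify the hypothesis of Lemma 2 and let $\eta$ tend to zero.

Suppose that $N_j$ is given. There are arbitrarily large $Q$ with $\varphi(Q)\le Q^{\eta-\lambda}$. Take one that is large in terms of $N_j,H,\eta,\alpha_j$. Let $p/D$ be the first convergent to $\alpha_j$ with $D\ge Q$, so that $D\ll_{\alpha_j}Q$, and set $N_{j+1}=D^{1+5\eta}$.

Let $\mathcal D$ be the set of $d\in(D,2D]$ such that $dp$ is congruent modulo $D$ to one of $0,1,\ldots,\lfloor D^\nu\rfloor$. Then $D^\nu\le\#\mathcal D\le2D^\nu$, and $\|d\alpha_j\|\le3D^{\nu-1}$ for $d\in\mathcal D$. If
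$$q=sd,\qquad d\in\mathcal D,\qquad1\le s\le D^{4\eta},\tag{3.2}$$
then $q\|q\alpha_j\|\le6D^{\lambda-2\eta}\le1/\varphi(q)$, so $q\in\mathcal Q_j$.

Let $W$ be as in Lemma 2, and let $m$ be minimal with $H^m\ge D^{1/2+\eta}$. By (3.1), there are at least $D^{1+\eta}$ words $U=WB$ with $B\in\mathcal B^m$. Their continuants are at most $X=D^{1/2+2\eta}$. The vectors $(K(U),K^-(U))$ are primitive and pairwise non-proportional.

For $d\in\mathcal D$, the projective line over $\mathbf Z/d\mathbf Z$ has at most $d(1+\log d)\le D^{1+\eta}/4$ points. Hence at least three quarters of the words $U$ have the same image in it as some other word $\tilde U$. For each such pair $(d,U)$, fix a $\tilde U$. The determinant $\Delta$ is a non-zero multiple of $d$, and $\Delta\le X^2$. Lemma 3 yields a word $V=V(d,U)$ with $K(V)\le D^{1+4\eta}$ of the form (3.2), and
$$|[0;V]-[0;U]|\le D^{-1+5\eta}.$$
This word satisfies (i).

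Now choose $d$ and $B$ uniformly and independently. The map $[0;B]\mapsto[0;W,B]$ shrinks distances by a factor at most $16N_j^2$. So Lemma 1 gives, for every $d$,
$$\mathbf P(V\text{ is defined and }[0;V]\in I\mid d)\ll_H(N_j^2|I|)^{1-3\eta}\qquad\text{if }|I|\ge D^{-1+5\eta}.\tag{3.3}$$
In particular, for given $d$, each value of $[0;V]$ has probability at most $D^{-1+9\eta}$. A value arises from at most $D^{4\eta}$ integers $d$, so its total probability is at most $D^{-1-\nu+13\eta}$.

We next discard the values that lie too close together. Put $\delta=D^{-1-\nu-30\eta}$. For given $q,q'$ there are at most $2qq'\delta$ pairs $(r,r')$ with $0<r\le q$ and $0<|r/q-r'/q'|\le\delta$. Indeed, $rq'-r'q$ is a non-zero multiple of $\gcd(q,q')$, and each such multiple occurs $\gcd(q,q')$ times. Thus the values lying within $\delta$ of a different value have total probability at most
$$(2D^{\nu+4\eta})^2\cdot2D^{2+8\eta}\delta\cdot D^{-1-\nu+13\eta}=8D^{-\eta}\le1/4 .$$

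Condition on the event that $V$ is defined and $[0;V]$ is not one of these values. This event has probability at least $1/2$. Since $\sigma\le1-3\eta$, estimate (3.3) gives (ii) for $|I|\ge D^{-1+5\eta}$. For $N_{j+1}^{-2}\le|I|\le D^{-1+5\eta}$, the separation gives
$$\mathbf P([0;V]\in I)\le2D^{-2\sigma+13\eta}(1+|I|/\delta)\le4D^{43\eta}|I|^\sigma\le4|I|^{\sigma-\varepsilon}.$$
So (ii) holds with a constant independent of $j$. ∎

Theorem 2 requires two more lemmas. For $\xi\in[0,1]$ and a word $B$, define $j(\xi,B)$ and $\xi\cdot B\in J(\overline B)$ by
$$(1,\xi)\,G(B)=j(\xi,B)\,(1,\xi\cdot B),\qquad\text{so that}\quad j(\xi,B)=K(B)(1+\xi[0;B]).$$
Let $t$ be real and let $\rho$ be a finite-dimensional unitary representation of $SL_2(\mathbf Z)$. For a Lipschitz function $F$ from $[0,1]$ to the space of $\rho$, set
$$\mathcal LF(\xi)=\mathbf E\big[j(\xi,B)^{it}\rho(G(B))F(\xi\cdot B)\big],\qquad B\in\mathcal B .$$
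The power $\mathcal L^m$ is given by the same formula with $B\in\mathcal B^m$. Consequently
$$|\mathcal L^mF|_\infty\le|F|_\infty,\qquad\operatorname{Lip}(\mathcal L^mF)\le|t|\,|F|_\infty+H^{-m}\operatorname{Lip}F.\tag{3.4}$$

We say that $\rho$ has *level* $\ell$ if $\ell$ is the least integer such that $\rho$ factors through $SL_2(\mathbf Z/\ell\mathbf Z)$. An irreducible representation of prime power level $p^r$ has dimension at least $cp^r$, with $c>0$ absolute; see the classification in [13]. By the Chinese remainder theorem, one of level $\ell$ has dimension $\gg\ell^{3/4}$.

The next lemma is in the spirit of the transfer operator bounds in [9].

**Lemma 4.** *Put $T_0=H^{20}$. There is an integer $L_0=L_0(\eta,H)$ with the following property. If $\rho$ is irreducible of level $\ell$, and if $|t|\ge T_0$ or $\ell\ge L_0$, then every constant function $f$ satisfies*
$$|\mathcal L^nf|_\infty\le\ell(1+|t|)H^{-n/90}|f|\qquad(n\ge1).$$

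**Proof.** It suffices to find $m\geq 1$ with $H^m\le(\ell(1+|t|))^3$ such that, for all $F$,
$$|\mathcal L^mF|_\infty\le H^{-m/30}\Big(|F|_\infty+\frac{\operatorname{Lip}F}{1+|t|}\Big).\tag{3.5}$$
Indeed, consider the norm $|F|_\infty+H^{-m/60}(1+|t|)^{-1}\operatorname{Lip}F$. By (3.4) and (3.5), $\mathcal L^m$ has operator norm at most $2H^{-m/60}\le H^{-m/90}$. Hence $|\mathcal L^nf|_\infty\le H^{-(n-m)/90}|f|$.

*First case: $|t|\ge T_0$.* Choose $k$ with $H^{2k-2}<|t|\le H^{2k}$, so that $|t|\ge H^{9k/5}$. Let $m=5k$ and $B=B_1B_2B_3$, with $B_1,B_2\in\mathcal B^k$ and $B_3\in\mathcal B^{3k}$. Replacing $F(\xi\cdot B)$ by $F(0\cdot B_3)$ costs at most $H^{-3k}\operatorname{Lip}F$.

Fix $\xi$ and $B_3$. With $u=\xi\cdot B_1$ and $w=[0;B_2,B_3]$, we have
$$j(\xi,B)=j(\xi,B_1)K(B_2B_3)(1+uw).$$
So the remaining average has norm at most $\mathbf E_{B_1}|\Gamma(u)|$, where
$$\Gamma(u)=\mathbf E_{B_2}\big[(1+uw)^{it}f_{B_2}\big]$$
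for some vectors with $|f_{B_2}|\le|F|_\infty$.

By Lemma 1, each of $u$ and $w$ lies in a given interval of length $1/|t|$ with probability $\ll|t|^{-1+4\eta}$. Sobolev's inequality on such intervals gives
$$\mathbf E|\Gamma(u)|^2\ll|t|^{4\eta}\int_0^1\big(|\Gamma(u)|^2+|\Gamma'(u)/t|^2\big)\,du .$$
Expand the squares. The phase $\log(1+uw)-\log(1+uw')$ has derivative $(w-w')/((1+uw)(1+uw'))$. Integrating by parts, we find that the integral is
$$\ll|F|_\infty^2\,\mathbf E\,(1+|t||w-w'|)^{-1}\ll|F|_\infty^2\,|t|^{-1+4\eta}\log|t| .$$
Hence $\mathbf E|\Gamma(u)|\ll|t|^{-1/3}|F|_\infty$, with an absolute constant. This gives (3.5), since $H$ is large.

*Second case: $|t|<T_0$ and $\ell\ge L_0$.* Put $X=\ell^{5/4}$ and let $k$ be maximal with $H^{(1+\eta)k}\le X$. We claim that
$$\#\{(B,B')\in\mathcal B^k\times\mathcal B^k:\ G(B)\equiv G(B')\bmod\ell\}\ll_\eta X^{2+\eta}.\tag{3.6}$$
The diagonal contributes at most $X^2$. Otherwise $G(B')=G(B)+\ell E$, and there are $O((X/\ell)^4)=O(X)$ choices for $E\ne0$. For each of them, taking determinants shows that the entries $a,b,c,d$ of $G(B)$ satisfy a non-trivial equation
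$$e_1a+e_2b+e_3c+e_4d=e_0$$
with coefficients of size $X^{O(1)}$. After permuting rows and columns we have $e_4\ne0$ and $ad-bc=\pm1$. Therefore
$$(e_4b+e_3a)(e_4c+e_2a)=(e_2e_3-e_1e_4)a^2+e_0e_4a\mp e_4^2 .$$
The right-hand side vanishes for at most two values of $a$, each giving $O(X)$ solutions. Every other $a$ gives $O_\eta(X^\eta)$ solutions, by the divisor bound. This proves (3.6).

Let $m=2k$ and $B=B_1B_2$ with $B_1,B_2\in\mathcal B^k$. Replacing $F(\xi\cdot B)$ by $F(0\cdot B_2)$ costs at most $H^{-k}\operatorname{Lip}F$. For fixed $\xi$ and $B_2$, what remains is $\rho(\mu)$ applied to a vector of norm at most $|F|_\infty$. Here $\mu$ is a complex measure on $SL_2(\mathbf Z/\ell\mathbf Z)$, dominated by the law of $G(B_1)$.

By (3.1) and (3.6), $\sum_g|\mu(g)|^2\ll_{\eta,H}\ell^{-5/2+9\eta}$. Plancherel's formula yields
$$\|\rho(\mu)\|^2_{\rm op}\le\frac{\ell^3}{\dim\rho}\sum_g|\mu(g)|^2\ll_{\eta,H}\ell^{-1/5}.$$
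Since $H^m\le\ell^{5/2}$, this gives (3.5) once $L_0$ is large enough. ∎

**Lemma 5.** *Let $\eta\le10^{-5}$. There are an integer $\ell_0$ and $\delta\in(0,1)$, depending only on $\eta$ and $H$, such that the following holds for all large $n$. For every word $W$ with $K(W)\le H^{n/10^5}$, there are $N\in[H^{n/2},H^{2n}]$ and an integer $k$ such that a random $B\in\mathcal B^n$ satisfies*
$$\mathbf P(K(WB)=q)\ge\frac1{n^3N}$$
*for all integers $q\equiv k\pmod{\ell_0}$ in $[N,(1+\delta)N]$, with at most $NH^{-n/3000}$ exceptions.*

**Proof.** Implied constants depend only on $\eta$ and $H$. Put $\ell_0=L_0!$, $K=K(WB)$ and $z=(K,K^-(WB))$.

*Step 1: joint distribution of size and residue.* Let $\ell$ be a multiple of $\ell_0$. The group $SL_2(\mathbf Z)$ acts on functions on primitive row vectors modulo $\ell$ by $(\rho(g)f)(v)=f(vg)$. Let $|f|\le1$, and let $f^\flat(v)$ be the mean of $f$ over the primitive vectors congruent to $v$ modulo $\ell_0$.

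The principal congruence subgroup of level $\ell_0$ is transitive on each such class. So $f-f^\flat$ lies in a sum of irreducible representations whose levels do not divide $\ell_0$, and therefore exceed $L_0$. The $\ell^2$-norm of $f$ is at most $\ell$. Apply Lemma 4, and evaluate at $\xi=[0;\overline W]$ and $v=(K(W),K^-(W))$. This gives
$$\mathbf E\big[(f-f^\flat)(z)K^{it}\big]\ll\ell^2(1+|t|)H^{-n/90}$$
for all $t$. The same bound holds for $\mathbf E[f^\flat(z)K^{it}]$ when $|t|\ge T_0$.

Write $\hat g(t)=\int g(u)e^{-itu}du$, and fix a real even Schwartz function $\chi$ with $\hat\chi=1$ on $[-T_0,T_0]$. For $v$ primitive modulo $\ell_0$, set
$$h_v(u)=\mathbf E\big[1_{z\equiv v}\,\chi(u-\log K)\big].$$
For smooth compactly supported $g$, Fourier inversion gives
$$\mathbf E[f(z)g(\log K)]=\sum_vf^\flat(v)\int g\,h_v+O\Big(\ell^2H^{-n/90}\int|\hat g(t)|(1+|t|)\,dt\Big).\tag{3.7}$$

*Step 2: choice of $N$ and $k$.* Choose $k$ and $u_1$ maximizing
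$$\gamma=\mathbf P(K\equiv k\bmod\ell_0,\ |\log K-u_1|\le1).$$
By (3.1), $\gamma\gg1/n$. The function $h=\sum_{v_1\equiv k}h_v$ satisfies $|h|,|h'|\ll\gamma$ everywhere.

Take a Schwartz function $g_0\ge0$ with $g_0\ge1$ on $[-1,1]$ and with $\hat g_0$ supported in $[-T_0,T_0]$. Since $g_0*\chi=g_0$, we have $\int g_0(u-u_1)h(u)\,du\ge\gamma$. Hence $h(u_0)\gg\gamma$ for some $u_0=u_1+O(1)$. The bound on $h'$ then provides a constant $\delta\in(0,1)$ with
$$h(u)\gg1/n\qquad(u_0\le u\le u_0+\delta).\tag{3.8}$$
Set $N=e^{u_0}$. Then $K(W)H^{(1-\eta)n}\ll N\ll K(W)H^{(1+\eta)n}$.

*Step 3: major arcs.* Write $e(x)=e^{2\pi ix}$, $S(\theta)=\mathbf E\,e(\theta K)$ and $Q=H^{n/700}$. Let $\omega$ be smooth and even, with $1_{[-1,1]}\le\omega\le1_{[-2,2]}$, and let $\check\omega(x)=\int\omega(\theta)e(\theta x)\,d\theta$. Put
$$\Omega(\theta)=\sum_{\ell\le Q}\ \sum_{\substack{a\in\mathbf Z\\ \gcd(a,\ell)=1}}\omega\Big(\frac NQ\Big(\theta-\frac a\ell\Big)\Big).$$
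The summands have disjoint supports. With $c_\ell$ denoting the Ramanujan sum, we have
$$R(q):=\int_0^1S(\theta)\Omega(\theta)e(-q\theta)\,d\theta=\frac QN\sum_{\ell\le Q}\mathbf E\Big[c_\ell(K-q)\,\check\omega\Big(\frac{Q(K-q)}N\Big)\Big].$$

Let $q\equiv k\pmod{\ell_0}$ lie in $[N,(1+\delta)N]$, and set
$$g(u)=\frac QN\,\check\omega\Big(\frac{Q(e^u-q)}N\Big)\,\omega(u-\log q).$$
Since $\check\omega$ decays rapidly, inserting the last factor changes $R(q)$ by $O(1/(NQ))$. For $r\le3$, the derivative $g^{(r)}$ has $L^1$-norm $O(Q^r/N)$. Also $h_v,h_v'\ll1$. Therefore
$$\int|\hat g(t)|(1+|t|)\,dt\ll\frac{Q^2}N,\qquad\int g\,h_v=\frac{h_v(\log q)}q+O\Big(\frac1{NQ}\Big).$$
Apply (3.7), with modulus $\ell\ell_0$, to $f_\ell(v)=c_\ell(v_1-q)$, which is bounded by $\ell$. The errors add up to $O(Q^6H^{-n/90}/N)=O(1/(NQ))$.

Let $p\nmid a$. The mean of $e(av_1/p^r)$ over primitive vectors is $-1/(p^2-1)$ for $r=1$, and $0$ for $r\ge2$. Its mean over a primitive class modulo $p^s$ is $0$ for $r>s\ge1$. So $f_\ell^\flat$ vanishes unless $\ell=\ell_1\ell_2$, with $\ell_1\mid\ell_0$ and with $\ell_2$ squarefree and coprime to $\ell_0$. In that case
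$$f_\ell^\flat(v)=c_{\ell_1}(v_1-q)\prod_{p\mid\ell_2}\frac{-c_p(q)}{p^2-1}\ll\frac{\gcd(\ell,q)}{\ell^2}.$$
Complete the sum over $\ell$ and use $\sum_{\ell_1\mid\ell_0}c_{\ell_1}(x)=\ell_0\,1_{\ell_0\mid x}$. With $d(q)$ the number of divisors of $q$, we obtain
$$R(q)=\frac{\ell_0\,h(\log q)}q\prod_{p\nmid\ell_0}\Big(1-\frac{c_p(q)}{p^2-1}\Big)+O\Big(\frac{d(q)}{NQ}\Big).$$
The product is at least $\prod_{p\mid q}(1-1/p)\gg1/n$. By (3.8),
$$R(q)\gg1/(n^2N).\tag{3.9}$$

*Step 4: minor arcs.* The function $1-\Omega$ vanishes outside
$$\mathfrak m=\{\theta\in\mathbf R/\mathbf Z:\ \|\ell\theta\|>Q/N\text{ for all }1\le\ell\le Q\}.$$
Let $m=\lfloor n/2000\rfloor$ and $B=B_1B_2$ with $B_1\in\mathcal B^m$. Then $K=x\cdot y$, where $x$ is the first row of $G(WB_1)$ and $y$ is the first column of $G(B_2)$. These vectors are primitive and determine $B_1$ and $B_2$. Their entries are at most
$$X=2K(W)H^{(1+\eta)m}\quad\text{and}\quad Y=H^{(1+\eta)(n-m)},$$
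respectively. Note that $N\ll XY$ and $X^2=o(Q)$.

Let $\psi\in L^2(\mathfrak m)$ have norm one. Apply the Cauchy–Schwarz inequality in $y$. Extend the sum over $y$ to $\mathbf Z^2$, using a non-negative majorant of $[0,Y]^2$ whose Fourier transform is supported in $[-1/Y,1/Y]^2$. Poisson summation gives
$$\Big|\int\psi S\Big|^2\ll\frac{Y^2}{\#\mathcal B^{n-m}}\ \mathbf E_{x,x'}\iint|\psi(\theta)\psi(\theta')|\,1_{\|\theta x-\theta'x'\|\le1/Y}\,d\theta\,d\theta',$$
where the condition is imposed on both coordinates.

If $x\ne x'$, then $\Delta=|\det(x,x')|$ lies between $1$ and $X^2\le Q$. The condition forces $\|\Delta\theta\|\le2X/Y\le Q/N$, which is impossible on $\mathfrak m$. If $x=x'$, then $\theta-\theta'$ is confined to a set of measure at most $2/Y$, so the double integral is at most $2/Y$. By duality,
$$\int_{\mathfrak m}|S|^2\ll Y/\#\mathcal B^n\le H^{-n-m+2\eta n}.$$

By Parseval's identity, this also bounds $\sum_q|\mathbf P(K=q)-R(q)|^2$. In view of (3.9), the number of exceptional $q$ is
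$$\ll n^4N^2H^{-n-m+2\eta n}\ll n^4N\,K(W)H^{3\eta n-m}.$$
For large $n$, it is therefore at most $NH^{-n/3000}$. ∎

**Proof of Theorem 2.** We have $B_0(\alpha)\subset B_\varphi(\alpha)$ for every admissible $\varphi$. By Theorem 1, it therefore suffices to prove that $\dim B_0(\alpha)\ge1/2$. We may assume that $0<\alpha<1$.

Let $0<\varepsilon\le10^{-6}$, put $\eta=\varepsilon^2/10$, and fix a corresponding $H$. For each pair $(n,W)$ in Lemma 5, fix $N$ and $k$, and let $E(n,W)$ be the set of exceptions.

Let $\alpha\in\mathbf{Bad}$, with convergents $p_i/q_i$. Given $(n,W)$ with $n$ large, let $i$ be maximal with $q_i\le\delta N/(2\ell_0)$. Then $q_i\gg N$. As $q_i$ and $q_{i-1}$ are coprime, there are integers $1\le a\ll1$ and $0\le b<\ell_0$ such that
$$q=aq_i+bq_{i-1}\quad\text{and}\quad q'=q+\ell_0q_{i-1}$$
lie in $[N,(1+\delta)N]$ and are congruent to $k$ modulo $\ell_0$. The same combinations $p,p'$ of $p_i$ and $p_{i-1}$ satisfy
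$$|q\alpha-p|\le C/N,\qquad|q'\alpha-p'|\le C/N,\qquad0<|pq'-p'q|\le C,\tag{3.10}$$
for an integer $C=C(\alpha,\varepsilon)$.

For an integer $C$, let $A_C(n,W)$ be the set of $\alpha\in(0,1)$ for which (3.10) has a solution with both $q$ and $q'$ in $E(n,W)$. Given $q$ and $q'$, the last inequality leaves $O(C)$ choices for $p$ modulo $q$. So $A_C(n,W)$ is covered by $O_C(N^2H^{-n/1500})$ intervals of length $O_C(N^{-2})$. For each $n$ there are $O(H^{2n/10^5})$ words $W$. With $s=1-10^{-4}$, we get
$$\sum_n\sum_WN^{2-2s}H^{-n/1500}\ll\sum_nH^{(2\cdot10^{-5}+4\cdot10^{-4}-1/1500)n}<\infty .$$
Thus the numbers lying in infinitely many sets $A_C(n,W)$ form a set of dimension at most $s$. Let $\mathcal E$ be the union of these sets and their integer translates, over all $C$ and over a sequence of values of $\varepsilon$ tending to zero.

Now let $\alpha\in\mathbf{Bad}\setminus\mathcal E$, and let $\varepsilon$ belong to this sequence. For all large $n$ and every $W$ with $K(W)\le H^{n/10^5}$, there is an integer $q$ with
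$$q\|q\alpha\|\le2C,\qquad\#\{B\in\mathcal B^n:\ K(WB)=q\}\ge\frac{H^{(2-\eta)n}}{n^3q}.\tag{3.11}$$

We apply Lemma 2 with $\sigma=1/2$, $M=H$, $\mathcal Q_j=\{q:q\|q\alpha\|\le2C\}$ and $N_1$ large. Given $N_j$, let $n$ be minimal with $H^n\ge N_j^{1/\varepsilon}$, and set $N_{j+1}=5N_jH^{(1+\eta)n}$. For $N_j\le K(W)\le2N_j$, take $q$ as in (3.11). Let $V$ be uniformly distributed among the words $WB$ with continuant $q$. Condition (i) follows from (3.1).

The values $[0;V]$ are distinct fractions with denominator $q$. By (3.1) and (3.11),
$$\mathbf P([0;V]\in I)\le\frac{(1+q|I|)\,n^3q}{H^{(2-\eta)n}}\ll H^{6\eta n}N_j^2\big(N_{j+1}^{-1}+|I|\big)\ll N_j^{2+\varepsilon}\big(N_{j+1}^{-1}+|I|\big).$$
For $N_{j+1}^{-2}\le|I|\le N_j^{-2}$ this is $O(N_j|I|^{1/2-\varepsilon})$, and for larger intervals (ii) is trivial.

Every $\beta$ supplied by Lemma 2 satisfies $q^2\|q\alpha\|\|q\beta\|\le2C$ for infinitely many $q$. Discarding the countably many that depend on $\alpha$, we get $\dim B_0(\alpha)\ge1/2-5\varepsilon$. Finally, let $\varepsilon$ tend to zero. ∎

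## 4. Recurrent and quadratic numbers

An infinite word is *recurrent* if each of its finite blocks occurs in it infinitely often. Call $\alpha$ recurrent if some tail of its sequence of partial quotients is recurrent. Quadratic irrationals are recurrent. By Poincaré's theorem, so is almost every number with respect to any probability measure invariant under the Gauss map.

**Theorem 3.** *For every recurrent $\alpha\in\mathbf{Bad}$, the set $B_0(\alpha)$ is non-empty. If $\alpha$ is not quadratic, it has the cardinality of the continuum.*

Theorem 6 of [1] answers Question 2 for non-quadratic $\alpha\in\mathbf{Bad}$ whose expansion begins with infinitely many palindromes. Such numbers are recurrent. Our proof in the non-quadratic case is a variant of the mirror construction of [1].

For quadratic $\alpha$, that variant yields only dependent numbers. De Mathan [10] constructed independent $\beta\in\mathbf{Bad}$ satisfying the Littlewood conjecture in this case. The next theorem reaches the optimal rate. By Pell's equation, every real quadratic field has the form considered in it.

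**Theorem 4.** *Let $t\ge2$ be an integer, let $D=t^2-1$, and write $(t+\sqrt D)^n=T_n+Y_n\sqrt D$. Put $n_0=n_1=1$ and $n_{j+1}=2n_j+n_{j-1}$. Then*
$$\beta=\sum_{j\ge0}(-1)^j\,\frac{T_{n_{j+1}-n_j}}{Y_{n_j}Y_{n_{j+1}}}$$
*belongs to $B_0(\alpha)$ for every irrational $\alpha\in\mathbf Q(\sqrt D)$.*

The construction is related to the folding of continued fractions, as used by Niederreiter [12].

Represent points of $\mathbf P^1(\mathbf Q)$ by primitive vectors, and call two points *neighbours* if their determinant is $\pm1$. Given distinct points $\xi,\zeta,w$, send $w$ to $\infty$ by an element of $SL_2(\mathbf Z)$. The images of $\xi$ and $\zeta$ are then at distance
$$\delta_w(\xi,\zeta)=\frac{|\det(\xi,\zeta)|}{|\det(w,\xi)\det(w,\zeta)|}.$$
Let $\nu_w(\xi,\zeta)$ be the number of neighbours of $w$ on the closed arc from $\xi$ to $\zeta$ that avoids $w$. The neighbours of $\infty$ are the integers, so $|\nu_w-\delta_w|\le1$. The quantity
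$$\mu(\xi,\zeta)=\sup_{w\ne\xi,\zeta}\nu_w(\xi,\zeta)$$
is invariant under $SL_2(\mathbf Z)$.

**Lemma 6.** *If $\delta_o(\xi,\zeta)>2$, then $\mu(\xi,\zeta)\le\max\{\mu(\xi,o),\ \mu(o,\zeta),\ \delta_o(\xi,\zeta)+1\}$.*

**Proof.** We may assume that $o=\infty$, so that $|\xi-\zeta|>2$. The case $w=\infty$ is clear. If $w$ is finite, its finite neighbours lie in $[w-1,w+1]$. One of the two points, say $\zeta$, lies outside this interval. The arc from $\zeta$ to $\infty$ then contains no finite neighbour of $w$. Hence $\nu_w(\xi,\zeta)\le\nu_w(\xi,\infty)$. ∎

**Proof of Theorem 4.** For $a\ge b\ge1$ we have
$$T_{a+b}=T_{a-b}+2DY_aY_b,\qquad Y_{2a+b}=2T_{a+b}Y_a+Y_b,\qquad T_{a-b}\le Y_a.\tag{4.1}$$
Let $r_j$ be the sum of the first $j$ terms of the series. We prove by induction on $j\geq 1$ that:

- the fractions $r_{j-1}=p_{j-1}/Y_{n_{j-1}}$ and $r_j=p_j/Y_{n_j}$ have integer numerators and are in lowest terms;
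- $\mu\le2D+2$ on each pair of points from $\{\infty,r_{j-1},r_j\}$.

For $j=1$ the three points are $\infty,0,1$, and $\mu\le2$ on each pair.

Assume the statement for $j$. Put $a=n_j$, $b=n_{j-1}$, $\epsilon=(-1)^{j-1}$, and $r^*=r_{j-1}-2D\epsilon=p^*/Y_b$. By (4.1),
$$r_j-r^*=\epsilon\,\frac{T_{a+b}}{Y_aY_b},\qquad2D<|r_j-r^*|\le2D+1.$$
As $\mu(\infty,r^*)=\mu(\infty,r_{j-1})$, Lemma 6 with $o=\infty$ gives $\mu(r_j,r^*)\le2D+2$.

Let $z=(p_j,Y_a)$ and $z^*=(p^*,Y_b)$, so that $\det(z,z^*)=\epsilon T_{a+b}$. The map $w\mapsto w+2\epsilon\det(z,w)z$ belongs to $SL_2(\mathbf Z)$ and fixes $z$. It sends $z^*$ to the primitive vector $z^*+2T_{a+b}z$. This vector has second coordinate $Y_{2a+b}=Y_{n_{j+1}}$, and it represents
$$r_j-\epsilon\,\frac{T_{a+b}}{Y_aY_{2a+b}}=r_{j+1}.$$
Hence $r_{j+1}$ has the stated denominator, and $\mu(r_j,r_{j+1})=\mu(r_j,r^*)$. Finally,
$$\delta_{r_j}(\infty,r_{j+1})=\frac{Y_{2a+b}}{Y_aT_{a+b}}\in(2,3].$$
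So Lemma 6 with $o=r_j$ gives $\mu(\infty,r_{j+1})\le2D+2$. This completes the induction.

For a reduced fraction $w=u/s\ne r_j$, we have $\delta_w(\infty,r_j)=1/(s^2|r_j-u/s|)$. Therefore $|r_j-u/s|\ge1/((2D+3)s^2)$. Letting $j$ tend to infinity, we get $\beta\in\mathbf{Bad}$.

By (4.1), the term of index $j\ge1$ in the series has absolute value at most $1/(2Y_{n_j}^2)$. So $|Y_{n_j}\beta-p_j|\ll1/Y_{n_j}$. Also $|Y_n\sqrt D-T_n|\ll1/Y_n$. Choose $k\ge1$ with $k\alpha\in\mathbf Z[\sqrt D]$. For $q=kY_{n_j}$ we obtain $q^2\|q\alpha\|\|q\beta\|\ll1$.

It remains to prove independence. Suppose that $\beta=x+y\sqrt D$ with $x,y\in\mathbf Q$. The rationals $p_j-xY_{n_j}-yT_{n_j}$ have bounded denominators and tend to zero, so they vanish for large $j$. Then
$$T_{n_{j+1}-n_j}=|p_jY_{n_{j+1}}-p_{j+1}Y_{n_j}|=|y|\,Y_{n_{j+1}-n_j}.$$
Letting $j$ tend to infinity gives $|y|=\sqrt D$, a contradiction. ∎

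**Proof of Theorem 3.** By Theorem 4, we may assume that $\alpha=[a_0;U,a_1,a_2,\ldots]$, where $a_1a_2\ldots$ is recurrent and not eventually periodic. Put $A_n=a_1\ldots a_n$.

Fix $n$, and let $n=m_0<m_1<\cdots$ be all the integers $m$ such that $A_m$ ends with $A_n$. Suppose that $A_{m_1}$ is a suffix of $A_{m_i}$ for every $i\ge1$. The word $A_{m_1}$ contains exactly two occurrences of $A_n$, one at each end. So all the blocks $a_{m_{i-1}+1}\ldots a_{m_i}$ are equal, and the sequence is eventually periodic. This is excluded. Hence there are two words $A_m$ ending with $A_n$, neither of which is a suffix of the other.

Iterating, we get continuum many numbers $\beta\in\mathbf{Bad}$ whose expansion begins with $\overline{A_n}$ for infinitely many $n$. For such an $n$, the integer $q=K(UA_n)$ is a convergent denominator of $\alpha$. It is also the denominator of $[0;\overline{A_n},\overline U]$, which is within $K(A_n)^{-2}\ll q^{-2}$ of $\beta$. Thus $q^2\|q\alpha\|\|q\beta\|\ll1$. Only countably many of these $\beta$ depend on $\alpha$. ∎

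## 5. Concluding remarks

Question 2 is left open only for the non-recurrent elements of $\mathbf{Bad}\cap\mathcal E$. Question 1 is left open only when $\alpha\in\mathcal E$ and $\lambda(\varphi)=0$. We expect that $\dim B_0(\alpha)=1/2$ for every $\alpha\in\mathbf{Bad}$.

A positive answer to Question 2 for all $\alpha$ would follow from a positive answer to the next question, applied repeatedly to convergent denominators of $\alpha$.

*Question 3.* Is there an $M$ such that, for every word $W$ with letters at most $M$, every sufficiently large integer is the continuant of a word beginning with $W$ and having letters at most $M$?

Without the prefix $W$, this is Zaremba's conjecture, a proof of which is announced in the preprints [16, 17]. Their main theorems do not prescribe a prefix, and we make no use of them.
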